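\documentclass[prd,nofootinbib,floatfix,twocolumn,amsfonts]{revtex4}

\usepackage{amssymb,amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\rl}{\rho_\Lambda}
\newcommand{\ro}{\rho_{\rm obs}}
\newcommand{\hl}{H_\Lambda}

\begin{document}

\title{Weighting vacua by entropy: Do the stars matter?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hardly at all. The Causal Entropic Principle (CEP) is credited with
predicting the observed vacuum energy $\ro$ from the entropy of
star-heated dust. Existing objections invoke black holes, reheating,
hypothetical dark matter interactions, or a larger ensemble of vacua. We
show that the prediction fails without any of these, under the original
rules and with Standard Model physics alone. The reaction
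$e^+e^-\leftrightarrow\nu\bar\nu$ runs out of equilibrium after neutrino
decoupling. The entropy it produces gives starless vacua with
$\rl\sim10^{33}\ro$ far more total weight than vacua like ours. With the
accepted stellar entropy, the probability that $\rl\le\ro$ is below
$2\times10^{-8}$. No late source of matter entropy can repair this in a
Friedmann universe: even if all matter is converted into thermal radiation
at the most favorable time, the probability stays below $2\%$.
\end{abstract}

\maketitle

\section{Introduction}

The Causal Entropic Principle (CEP) of Bousso, Harnik, Kribs and Perez
\cite{BHKP,Bousso} weights a vacuum by the matter entropy $\Delta S$
produced inside a causal diamond. Its rules are specific. The diamond
begins at reheating, horizon entropy is not counted, and the geometry is
flat and homogeneous. Only the vacuum energy $\rl>0$ varies, with a flat
prior. In our universe $\Delta S\approx10^{86}$, mostly from dust heated by
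stars \cite{BHKP,PA}. With this source the observed value of $\rl$ lies
within $1\sigma$ of the prediction, a conclusion that survives better
models of star formation \cite{CFH}.

Maor, Kephart, Krauss, Ng and Starkman \cite{MKKNS} objected that entropy
is also produced in ways unrelated to life, and pointed to black holes,
reheating and dark matter. Later work made several such effects
quantitative. Decaying dark matter can compete with stars \cite{CFH}, and
annihilating dark matter, if it dominates, moves the preferred $\rl$ down
by about $10^{5}$ \cite{SA}. Hawking radiation can dominate for world lines
that stay bound to a halo, depending on how world lines are weighted
\cite{PA}. Counting horizons hands the budget to black holes \cite{IQV},
and letting curvature vary can also change the prediction \cite{BAP}. Each
of these arguments, however, changes one of the rules or assumes physics
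that has not been observed. A defender of the CEP is free to decline them.

Here we keep all the rules and add no new physics. What has been missed is
the radiation era. It is normally dropped because the diamond is small at
early times \cite{BHKP,PA}. That is a good reason to drop it from
$\Delta S$ in our own vacuum. It is not a reason to drop it from the
normalization of the probability. An early process also operates in vacua
with very large $\rl$, and the flat prior makes these very numerous.

We bound the normalization from below using one weak reaction at
temperatures between $0.13$ and $0.51$~MeV, and we bound the weight of the
vacua with small $\rl$ from above. The result is
\be
 P(\rl\le\ro)\le
 \begin{cases}
  1.7\times10^{-8} & \text{stars and dust},\\
  1.8\times10^{-4} & \text{all nuclear fuel},\\
  1.6\times10^{-2} & \text{all rest mass}.
 \end{cases}
 \label{main}
\ee
The first line allows three times the accepted stellar entropy. The other
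two allow the stated energy to be released and thermalized in whatever way
is best for the CEP.

Two of the ingredients are known. Neutrino decoupling generates a small
amount of entropy \cite{Grohs,Escudero}, and Bousso and Harnik found that
$\Delta S$ is at most of order $\rl^{-3/4}$ \cite{BH}. We need both in the
form of inequalities with explicit constants. To our knowledge their
consequence for the CEP has not been noticed.

Section~\ref{diamond} shows how an epoch of entropy production enters the
normalization, and section~\ref{nu} evaluates the contribution of
neutrinos. Section~\ref{late} bounds the late sources and completes the
derivation of \eqref{main}. Possible ways out are examined in
section~\ref{disc}. We set $G_N=\hbar=c=k_B=1$, so that
$\ro=1.13\times10^{-123}$, and take cosmological parameters from
\cite{Planck}.

\section{Entropy and the causal diamond}
\label{diamond}

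Let $\rho$ and $p$ be the density and pressure of everything except the
vacuum, with $0\le p\le\rho/3$, and write
\be
 H^2=\frac{8\pi}{3}(\rho+\rl),\qquad \hl^2=\frac{8\pi}{3}\rl .
\ee
A diamond that begins at scale factor $a_i$ has physical radius
$R=\min(R_-,R_+)$, where
\be
 R_-=a\int_{a_i}^{a}\frac{da'}{a'^2H(a')},\qquad
 R_+=a\int_{a}^{\infty}\frac{da'}{a'^2H(a')}
 \label{radii}
\ee
are the radii of its lower and upper cones. If $\sigma\ge0$ is the entropy
produced per unit physical volume and time, then
\be
 \Delta S(\rl)=\frac{4\pi}{3}\int dt\,\sigma R^3 ,
 \label{DS}
\ee
and the CEP asserts that
\be
 P(\rl\le\rho_1)=\frac1Z\int_0^{\rho_1}d\rl\,\Delta S ,
 \label{P}
\ee
where $Z$ is the same integral over all $\rl$. Every process in every
vacuum makes a non-negative contribution to $Z$. We can therefore bound $Z$
from below by keeping only what we can calculate.

The observed universe was reheated above $5$~MeV \cite{Barbieri}. Starting
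the diamond later only shrinks it, so for the lower bound we start it at
$T_i=5$~MeV. We keep only the vacua with
\be
 \rl\le\rho_c\equiv(1~{\rm MeV})^4 .
\ee
In these the vacuum energy is less than $10^{-3}$ of the total at $T_i$,
so they share our earlier history.

Because $0\le p\le\rho/3$, $H$ never increases and $a^2H$ never decreases.
Using these two facts in \eqref{radii} gives $R_+\ge1/H$ and
$R_-\ge(1-a_i/a)/H$. The product of $a$ and the plasma temperature $T$ does
not decrease either. Hence
\be
 R\ge\frac{1-T/T_i}{H},\qquad dt\ge\frac{|d\ln T|}{H}.
 \label{hubble}
\ee

Now suppose that in some range of temperatures $\sigma\ge\sigma_0(T)$ and
$\rho\le\rho_0(T)$, for all $\rl\le\rho_c$. Equations \eqref{DS} and
\eqref{hubble} give
\be
 \Delta S\ge\frac{3}{16\pi}\int\frac{dT}{T}
 \left(1-\frac{T}{T_i}\right)^{3}\frac{\sigma_0}{(\rho_0+\rl)^2},
 \label{DSlow}
\ee
and integrating over $\rl$ we find
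\be
 Z\ge\frac{3}{16\pi}\int\frac{dT}{T}
 \left(1-\frac{T}{T_i}\right)^{3}
 \frac{\rho_c}{\rho_0+\rho_c}\,\frac{\sigma_0}{\rho_0}.
 \label{Zlow}
\ee

The size of the diamond has dropped out, its smallness at early times
being compensated by the number of vacua. What an epoch contributes is set
by $\sigma/\rho$, the rate of entropy production \emph{per unit energy}.
The peak stellar rate, $2.7\times10^{63}$ per comoving Mpc$^3$ per year
\cite{PA}, corresponds to $\sigma/\rho\approx10^{-36}$. We show next that
$\sigma/\rho$ exceeds $10^{-27}$ a few seconds after the big bang.

\section{Entropy and neutrino decoupling}
\label{nu}

As electrons and positrons annihilate, the plasma becomes hotter than the
decoupled neutrinos. The residual weak reactions then carry heat across a
finite temperature difference, which is irreversible. We treat this with
the Boltzmann equation and tree-level weak rates. Let $m$ be the electron
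mass and $x=m/T$. We use only the interval $1\le x\le4$, in which the
electron chemical potential and the matter density are negligible.

\medskip
{\bf The temperature difference}

For completely decoupled neutrinos, conservation of the plasma entropy
gives $T/T_\nu=r_0(x)$, where
\bea
 r_0(x)&=&\left[\frac{11}{2g(x)}\right]^{1/3},\nn\\
 g(x)&=&2+\frac{45x^3}{\pi^4}\sum_{n\ge1}\frac{(-1)^{n+1}}{n}K_3(nx).
 \label{r0}
\eea
The residual coupling narrows the difference slightly. We allow for this by
requiring only that the neutrino occupation numbers at momentum $k$ obey
\be
 f_\nu(k)\le\frac{1}{e^{rk/T}+1},\qquad r\equiv0.99\,r_0(x).
 \label{occ}
\ee

This is the one place where we rely on a published numerical result.
Mangano {\it et al.} \cite{Mangano} solved the kinetic equations with
oscillations and QED corrections. They find a final value of $aT$ that is
$0.23\%$ below the decoupled one. The most distorted flavor, $\nu_e$, ends
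with
\be
 \delta f/f=10^{-4}\,(1-2.2y+4.1y^2-0.047y^3),
\ee
where $y=k/T_\nu$. For $0.1\le y\le20$ this raises the effective
temperature of a mode by less than $0.6\%$, and modes outside that range
carry a negligible part of the rate. The two effects together are within
the $1\%$ allowed in \eqref{occ}. A positive $\rl$ shortens the time
available for heat exchange and reduces the distortion
further.\footnote{As a check, the emissivity $Q$ found below gives
$Q/H\rho_\nu<0.01$ at $x=1$ and about $10^{-3}$ at $x=2$, so the neutrinos
are indeed frozen. Oscillations in this interval are much faster than
collisions or expansion. We may therefore use occupation numbers of mass
eigenstates, which are averages of the flavor ones. The rate summed over
final states does not depend on the basis.}

\medskip
{\bf The annihilation rate}

Summed over flavors, the cross section for $e^+e^-\to\nu\bar\nu$ is
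\cite{Dicus}
\bea
 E_+E_-v_{\rm rel}\sigma_{\rm ann}&=&\frac{G_F^2}{12\pi}
 \big[C_+(m^4+3m^2\omega+2\omega^2)\nn\\
 &&\qquad+\,3C_-(m^4+m^2\omega)\big].
 \label{xsec}
\eea
Here $\omega=p_+\cdot p_-$ and $C_\pm=C_V^2\pm C_A^2$. The flavor sums of
the squared couplings are $C_V^2=0.928$ and $C_A^2=3/4$, for
$\sin^2\theta_W=0.231$.

Let $d\Gamma$ be the differential annihilation rate per unit volume,
computed with Boltzmann statistics and no Pauli blocking. Quantum
statistics will be restored below. Let $P=(E,{\bf P})$ be the total
four-momentum of the pair and $\beta=(1-4m^2/P^2)^{1/2}$. Integrating over
the two-body phase space at fixed $P$ gives
\bea
 \Gamma(T)&=&\frac{G_F^2}{192\pi^6}\int d^4P\,(P^2)^2\,\psi(\beta)\,
 e^{-E/T},\nn\\
 \psi(\beta)&=&\tfrac12C_V^2\,\beta(3-\beta^2)+C_A^2\,\beta^3 .
\eea
The emissivity is $Q(T)=\int E\,d\Gamma=T^2d\Gamma/dT$. Since $\psi$
increases with $\beta$, rescaling $P$ by $T$ shows that $\Gamma/T^8$ and
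$Q/T^9$ both increase with $T$. It follows that
\be
 Q\ge8T\,\Gamma,\qquad Q(T/r)\le r^{-9}Q(T).
 \label{mono}
\ee

To evaluate $Q$, drop the positive $C_-$ term in \eqref{xsec} and average
over angles. This replaces $\omega$ by $E_+E_-$ and $\omega^2$ by
$E_+^2E_-^2+{\bf p}_+^2{\bf p}_-^2/3$. The integrals then factorize into
the moments
$\mu_j=\int_1^\infty d\gamma\,\gamma^{j+1}\sqrt{\gamma^2-1}\,e^{-x\gamma}$,
which are
\bea
 \mu_{-1}=K_1(x)/x,&\quad&\mu_1=\mu_{-1}+3K_2(x)/x^2,\nn\\
 \mu_0=K_2(x)/x,&\quad&\mu_2=\mu_0+3K_3(x)/x^2 .
\eea
The result is
\bea
 Q&\ge&\frac{C_+G_F^2m^9}{6\pi^5}\,q(x),\label{Q}\\
 q&=&\mu_0\mu_{-1}+3\mu_1\mu_0+2\mu_2\mu_1\nn\\
 &&+\,\tfrac23(\mu_2-\mu_0)(\mu_1-\mu_{-1}).\nn
\eea
For $m\to0$ this reduces to the standard $64C_+G_F^2T^9/\pi^5$.

\medskip
{\bf Entropy production}

By the $H$-theorem, $\sigma$ is a sum over reactions of integrals of
$({\cal R}_f-{\cal R}_b)\ln({\cal R}_f/{\cal R}_b)$, where ${\cal R}_f$ and
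${\cal R}_b$ are the forward and backward rates. Each term is
non-negative, and we keep only $e^+e^-\leftrightarrow\nu\bar\nu$.

Thermal electrons satisfy $f_e=e^{-E_e/T}(1-f_e)$. The forward rate with
full quantum statistics is therefore $B\,d\Gamma$, where
$B=\prod_i(1-f_i)$ runs over all four particles. By \eqref{occ},
\be
 \frac{{\cal R}_b}{{\cal R}_f}
 =\frac{f_\nu f_{\bar\nu}\,e^{E/T}}{(1-f_\nu)(1-f_{\bar\nu})}
 \le e^{-(r-1)E/T}.
\ee
The function $A(1-e^{-A})$ increases for $A>0$, so
\be
 \sigma\ge\frac{r-1}{T}\int d\Gamma\,B\,E\,\phi(E),
 \label{sig1}
\ee
with $\phi(E)=1-e^{-(r-1)E/T}$.

Pauli blocking costs only a fixed factor. We have
$B\ge1-\sum_if_T(E_i)$, where $f_T$ is the Fermi function at temperature
$T$. At fixed $P$ the measure $d\Gamma$ is invariant under rotations in the
rest frame of the pair. Each $E_i$ is then uniformly distributed on a
subinterval of $[0,E]$ centered at $E/2$. As $f_T$ is convex there, its
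mean is at most $E^{-1}\int_0^Ef_T\,dE'\le T\ln2/E$. We may thus replace
$BE$ in \eqref{sig1} by $E-4T\ln2$.

Weighting by the increasing function $\phi$ can only raise the mean of $E$,
which by \eqref{mono} is at least $8T$. Hence
\be
 \int d\Gamma\,(E-4T\ln2)\,\phi\ge
 \Big(1-\frac{\ln2}{2}\Big)\int d\Gamma\,E\,\phi .
\ee
The last integral equals $Q(T)-Q(T/r)$. Using \eqref{mono} again,
\be
 \sigma\ge\Big(1-\frac{\ln2}{2}\Big)(r-1)(1-r^{-9})\frac{Q(T)}{T}.
 \label{sig2}
\ee

\medskip
{\bf The total weight}

Equation \eqref{occ} and $f_e\le e^{-E_e/T}$ bound the energy density by
$\rho_0=m^4\hat\rho$, where
\be
 \hat\rho(x)=\frac{\pi^2}{15x^4}\left(1+\frac{21}{8r^4}\right)
 +\frac{2\mu_1}{\pi^2}.
 \label{rhohat}
\ee
Inserting \eqref{Q}, \eqref{sig2} and \eqref{rhohat} in \eqref{Zlow}, with
$m/T_i=0.1022$ and $\rho_c/m^4=14.67$, we obtain
\be
 Z\ge\Big(1-\frac{\ln2}{2}\Big)\frac{C_+G_F^2m^4}{32\pi^6}
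 \int_1^4\frac{dx}{x}F(x),
 \label{Zint}
\ee
where
\bea
 F(x)&=&x\,(r-1)(1-r^{-9})\,\frac{q}{\hat\rho}\nn\\
 &&\times\left(1-\frac{0.1022}{x}\right)^3\frac{14.67}{14.67+\hat\rho}.
 \label{F}
\eea

\begin{table}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$x$ & $r$ & $q$ & $\hat\rho$ & $F$\\ \hline
1   & 1.0121 & 348.0 & 3.414 & 0.074\\
1.5 & 1.0380 & 7.924 & 0.6190 & 0.161\\
2   & 1.0713 & 0.4883 & 0.1758 & 0.154\\
2.5 & 1.1095 & $5.041\times10^{-2}$ & $6.383\times10^{-2}$ & 0.115\\
3   & 1.1500 & $7.065\times10^{-3}$ & $2.718\times10^{-2}$ & 0.075\\
4   & 1.2283 & $2.362\times10^{-4}$ & $6.828\times10^{-3}$ & 0.024
\end{tabular}
\end{ruledtabular}
\caption{The integrand \eqref{F} and its ingredients, from the values of
the Bessel functions $K_1$, $K_2$ and $K_3$. The last column is rounded
down.\label{tab}}
\end{table}

With $G_Fm^2=3.046\times10^{-12}$, the prefactor in \eqref{Zint} is
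$3.3\times10^{-28}$. The integrand, listed in Table~\ref{tab}, is a single
smooth hump. The trapezoidal rule in $\ln x$ gives $0.15$ for the integral.
Taking the smaller endpoint value on each subinterval gives $0.12$. We use
the latter, and conclude that
\be
 Z\ge3.9\times10^{-29}.
 \label{Z}
\ee
We have omitted neutrino-electron scattering and all temperatures above
$0.51$~MeV, so the true value is larger.

Equation \eqref{DSlow} shows where this weight lies. Per unit $\ln\rl$, an
epoch contributes most at $\rl=\rho_0$. The hump in $F$ therefore
corresponds to
\be
 \rl\sim(0.4~{\rm MeV})^4\sim10^{33}\ro,\qquad \Delta S\gtrsim10^{61}.
 \label{peak}
\ee
The entropy we have counted in each such vacuum is $10^{25}$ times less
than ours, but there are $10^{33}$ times as many of them. Their Hubble time
is about twenty seconds, and the last baryon leaves the diamond within an
hour.

\section{Entropy and the late universe}
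\label{late}

It remains to bound the numerator of \eqref{P}. We do so first for the
source that the CEP actually uses, and then for arbitrary sources.

\medskip
{\bf The size of the diamond}

Put $u=\rho/\rl$, and change variables in \eqref{radii} to $w=a/a'$. To the
future of a given time the density lies between $\rho w^4$ and $\rho w^3$.
To the past it is at least $\rho w^3$. For any reheating temperature,
therefore,
\bea
 &&\hl R_-\le\int_1^\infty\frac{dw}{\sqrt{1+uw^3}}\le\frac{2}{\sqrt u},
 \label{Rm}\\
 &&\int_0^1\frac{dw}{\sqrt{1+uw^3}}\le\hl R_+
 \le\int_0^1\frac{dw}{\sqrt{1+uw^4}} .\qquad
 \label{Rp}
\eea
We will also need
\be
 J=\int_0^\infty\frac{dw}{\sqrt{1+w^3}}
 =\frac{\Gamma(\frac13)\Gamma(\frac16)}{3\sqrt\pi}=2.804 .
\ee
The lower bound in \eqref{Rp} is at least $Ju^{-1/3}-2u^{-1/2}$. At the
edge of the diamond $R_+=R_-$, so there $Ju^{-1/3}\le4u^{-1/2}$. Thus
everywhere on the upper cone
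\be
 u\le(4/J)^6<8.5 .
 \label{edge}
\ee

\medskip
{\bf Stars and dust}

Let $M=6.0$~GeV be the mass of matter per baryon, and $a_\Lambda$ the scale
factor at which the matter density equals $\rl$. The total conformal time
is at most $J/a_\Lambda\hl$, and the comoving radius of the diamond is at
most half of this. The diamond therefore never holds more than
\be
 \frac{\pi J^3\rl}{6M\hl^3}
 =2.9\times10^{79}\left(\frac{\ro}{\rl}\right)^{1/2}
 \label{Nb}
\ee
baryons. The accepted $\Delta S\approx10^{86}$ thus amounts to about
$3\times10^6$ per baryon.

Suppose that the entropy produced after $T=10$~keV is at most $N$ per
baryon. The entropy produced in the diamond before then cannot exceed the
total inside the lower cone at $10$~keV. By \eqref{Rm} that cone has radius
at most $2(8\pi\rho/3)^{-1/2}$, so this total is below $4\times10^{72}$.
For $N\ge10^7$ and $\rl<10^{20}\ro$ it is negligible next to $N$ times
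\eqref{Nb}. Integrating over $\rl$ and dividing by \eqref{Z}, we find
\be
 P(\rl\le\rho_1)\le1.7\times10^{-8}\,\frac{N}{10^7}
 \left(\frac{\rho_1}{\ro}\right)^{1/2}.
 \label{Pstars}
\ee
For $N=10^7$ this is the first line of \eqref{main}, equivalent to a
one-sided $5.5\sigma$ exclusion. It also shows that $\rl>10^{11}\ro$ with
probability above $99\%$, even though we have credited every vacuum below
that value with a full complement of stars.

\medskip
{\bf Arbitrary sources}

Could something more productive than dust restore the prediction? Let $s$
be the mean entropy density, so that $a^3\sigma=d(a^3s)/dt$. Integrating
\eqref{DS} by parts expresses $\Delta S$ as the entropy leaving through the
upper cone minus that entering through the lower one. Dropping the second
term,
\be
 \Delta S\le4\pi\int_{t_{\rm edge}}^\infty dt\,s\,R_+^2 .
 \label{flux}
\ee

At fixed energy density, $s$ is largest for uniform thermal radiation. By
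\eqref{edge}, for $\rl\lesssim\ro$ its temperature could be no more than a
few meV. Only photons, gravitons and neutrinos can then be excited, giving
$g_*\le9.25$. The entropy of baryons and cold dark matter is negligible in
comparison. If radiation carries at most a fraction $\epsilon\le1$ of
$\rho$ on the upper cone, then
\be
 s\le\kappa(\epsilon\rho)^{3/4},\qquad
 \kappa=\frac43\left(\frac{\pi^2g_*}{30}\right)^{1/4}\le1.761 .
 \label{smax}
\ee
Additional light species would enter only through $g_*^{1/4}$.

Define $v=u^{1/4}$ and $I(v)=\int_0^vdw\,(1+w^4)^{-1/2}$. The upper bound
in \eqref{Rp} reads $\hl R_+\le I(v)/v$. Energy conservation with $p\ge0$
gives $dt\le|du|/(3u\hl\sqrt{1+u})$. With these substitutions the integrand
of \eqref{flux} becomes a total derivative:
\bea
 \Delta S&\le&\frac{16\pi\kappa(\epsilon\rl)^{3/4}}{3\hl^3}
 \int_0^{v_e}dv\,I^2I'\nn\\
 &=&\frac{16\pi\kappa(\epsilon\rl)^{3/4}}{9\hl^3}\,I(v_e)^3 ,
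\eea
where $v_e=8.5^{1/4}$. Now $I(v)=I(\infty)-I(1/v)$, with
$I(\infty)=\Gamma(\frac14)^2/4\sqrt\pi=1.8541$, and $I(b)\ge b-b^5/10$.
These give $I(v_e)<1.276$, and so
\be
 \Delta S\le0.843\,\epsilon^{3/4}\rl^{-3/4}.
 \label{ceiling}
\ee
This is the scaling of \cite{BH}, now with a constant that holds for any
history of energy release, including its effect on the expansion.
Integrating and dividing by \eqref{Z},
\be
 P(\rl\le\rho_1)\le1.6\times10^{-2}\,\epsilon^{3/4}
 \left(\frac{\rho_1}{\ro}\right)^{1/4}.
 \label{Pall}
\ee

Setting $\epsilon=1$ gives the last line of \eqref{main}. For the middle
line, let dark matter be inert and let the baryons radiate $1\%$ of their
mass, which is more than burning them all to iron would release. This
contributes at most $1.6\times10^{-3}$ to $\epsilon$. For $\rl\le\ro$,
\eqref{edge} limits the relic photons and neutrinos (counted as massless)
to another $8\times10^{-4}$. Then $\epsilon<2.5\times10^{-3}$ and
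$P\le1.8\times10^{-4}$.

The ceiling \eqref{ceiling} also bears on the sources proposed earlier.
However efficiently dark matter annihilates, the range $\rl\le10^{-4}\ro$,
which contains the peak found in \cite{SA}, has probability below $0.2\%$.
In our own vacuum the ceiling is $1.4\times10^{92}$. This is far less than
the $10^{90}$ per year assigned to black hole mergers in \cite{MKKNS} would
add up to over a Hubble time. That estimate counts gravitons, and the
number of quanta overstates the entropy of highly occupied modes \cite{BH}.

\section{Discussion}
\label{disc}

The success of the CEP came from normalizing its distribution over the
stellar peak alone. That peak carries a tiny share of the probability once
the radiation era is included. The suspicion raised in \cite{MKKNS}, that
entropy production is a poor tracer of observers, is thus borne out within
the original formulation. It can be escaped only by changing the rules, and
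we close with the obvious candidates.

One could give up the flat prior. If the prior density varies by at most a
factor $D$ over $0<\rl<\rho_c$, our bounds weaken by at most $D$. Raising
\eqref{Pstars} to $5\%$ needs $D\gtrsim3\times10^6$, across an interval
narrower than $10^{-88}$ in Planck units. Such a prior already knows that
$\rl=0$ is special, which is what the environmental approach set out to
avoid.

One could discard vacua with $\Delta S$ below a threshold. This option is
mentioned in \cite{BHKP}, where it is judged unimportant and not used. By
\eqref{peak} the threshold would have to exceed $10^{61}$. That is about a
million times the entropy the Earth has produced by reradiating sunlight
over its whole history.

One could refuse to count neutrinos, but other early processes take their
place. Here we offer only an estimate. A short burst that produces entropy
$\delta$ per baryon contributes about $\delta\,n_b/H$ to $Z$, with $H$
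evaluated at $\rl=0$; this follows from integrating the Hubble volume over
$\rl$. Helium synthesis has $\delta\sim10$ at $T\approx0.07$~MeV. It gives
$Z\sim3\times10^{-33}$, which would still leave the stellar peak with a
probability of order $10^{-4}$.

Finally, one could count black holes. Our upper bounds do not cover horizon
entropy, for which the objections of \cite{MKKNS} remain the relevant ones.
Nor do they cover the remote future of a world line bound to a halo, where
the Friedmann description of the diamond fails and Hawking radiation can
exceed \eqref{ceiling} \cite{PA}. They do still apply to all the matter
entropy produced while the diamond is larger than the scale of
inhomogeneity. In that version of the CEP, \eqref{main} bounds the joint
probability of measuring $\rl\le\ro$ and of living before the diamond has
shrunk to that scale. We do both.

What would work is to count entropy only in vacua that form galaxies and
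stars. The causal diamond may well be a useful measure when combined with
such a condition, and nothing here argues against it. But that condition is
the anthropic assumption which entropy was supposed to replace.

\end{document}
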